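# Generic bifurcations without closure under composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nijholt and Rink determined which generalized kernels and center subspaces occur in generic $k$-parameter families of linear maps commuting with a monoid. Their theorem requires the admissible linear maps to form an algebra. For a network, this means adding an arrow for every indirect input, which changes what is generic. We prove that their codimension formulas hold without this hypothesis once the cell dimension is at least $3(k+1)s$, where $s$ is at most the number of cells. Linear growth in $k$ and linear growth in $s$ are both necessary. We deduce a classification of generic center subspaces for every coupled cell network with cells of this size, at equilibria of every synchrony pattern. As a by-product, we replace an exponential bound of Helton, Klep and Volčič by a linear one.

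## 1. Introduction

### 1.1 Previous results

Let a monoid $\Sigma$ act linearly on a finite-dimensional real space $W$. Let $U\cong\bigoplus W_i^{w_i}$ be a direct summand, where the $W_i$ are non-isomorphic indecomposables of type $D_i\in\{\mathbb R,\mathbb C,\mathbb H\}$. Nijholt and Rink [NR] proved that the elements of $\operatorname{End}_\Sigma(W)$ with generalized kernel, respectively center subspace, isomorphic to $U$ form a set of codimension

$$K_U=\sum_i w_i\dim_{\mathbb R}D_i,\qquad\text{respectively}\qquad C_U=\sum_{D_i=\mathbb R}\lceil w_i/2\rceil+\sum_{D_i\ne\mathbb R}w_i .$$

The one-parameter steady-state case was proved by Rink and Sanders [RS] for multiplicity-free representations, and also by Schwenker [S] in general. Von der Gracht, Nijholt and Rink [GNR] worked out the consequences for networks with cells of any dimension.

These results describe generic behavior in fundamental networks whose input maps are **closed under composition**. Any homogeneous network with asymmetric inputs can be completed so that this closure holds. But the Jacobians of the original network usually form a proper subspace of those of the completion, so genericity does not transfer.

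Without closure, the results I know treat special architectures and few parameters:

- Golubitsky and Lauterbach [GL] treat one arrow type and one parameter, for cells of dimension at least two.
- Dias and Lamb [DL] treat one parameter for networks with a transitive abelian symmetry group. They show that anomalies can occur for other groups or more parameters.
- Gandhi, Golubitsky, Postlethwaite, Stewart and Wang [G+] treat one and two parameters for fully inhomogeneous networks.

The formulas can fail for small cells. For example, there are networks with one-dimensional cells in which the zero-Hopf singularity has codimension one [GL, ADM].

### 1.2 The main theorem

Let $A$ be a finite-dimensional real unital algebra. Let $L\subset A$ be **any linear subspace that contains $1$ and generates $A$**. We study the space $M_d(L)$ of $d\times d$ matrices with entries in $L$.

For example, let $L$ be spanned by $1$ and the adjacency matrices $a_1,\dots,a_g$ of a homogeneous network. Then
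$$M_d(L)=\Big\{B_0\otimes1+\sum B_i\otimes a_i:\ B_i\in M_d(\mathbb R)\Big\}$$
is the space of Jacobians at a synchronous state, for cells of dimension $d$.

Write $\bar A=A/\operatorname{rad}A=\prod_iM_{n_i}(D_i)$, with simple right modules $S_i$. Let $s$ be the largest complex dimension of a simple $A\otimes\mathbb C$-module. If $A\subset M_n(\mathbb R)$, then $s\le n$. If the $a_i$ are simultaneously triangularizable over $\mathbb C$, then $s=1$.

An endomorphism of an $\bar A$-module has a **type** $t=(u,v)$, defined as follows:

- $u_i$ is the multiplicity of $S_i$ in the generalized kernel;
- $u_i+v_i$ is the multiplicity of $S_i$ in the center subspace.

The type of $X\in M_d(A)$ is that of its action on the column module $\bar A^d$. Call a pair of nonnegative integer vectors $(u,v)$ *admissible* if $u_i+v_i\le dn_i$ and $v_i$ is even whenever $D_i=\mathbb R$. Put

$$\kappa(u,v)=\sum_iu_i\dim_{\mathbb R}D_i+\sum_{D_i=\mathbb R}\frac{v_i}2+\sum_{D_i\neq\mathbb R}v_i ,$$

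and write $\kappa(X)$ for $\kappa$ of the type of $X$.

The type determines the critical subspaces. Let $V$ be a left $A$-module, let $e_i\in A$ be a primitive idempotent belonging to $S_i$, and set $W_i=e_iV$. The projection $e$ onto the generalized kernel is a polynomial in $X$. We have $eA^d\cong\bigoplus(e_iA)^{u_i}$ and $eV^d\cong eA^d\otimes_AV$. So the generalized kernel of $X$ on $V^d$ is isomorphic to $\bigoplus W_i^{u_i}$, equivariantly for all maps commuting with $A$. Likewise, the center subspace is isomorphic to $\bigoplus W_i^{u_i+v_i}$.

Throughout, $k\ge1$ and $\Omega\subset\mathbb R^k$ is open and nonempty.

**Theorem 1.** *Assume that $L=A$, or that $d\ge3(k+1)s$.*

*(a) For $0\le c\le k$, the set $\{X\in M_d(L):\kappa(X)>c\}$ is closed and semialgebraic, of codimension greater than $c$.*

*(b) For every admissible $t$ with $\kappa(t)\le k$, the elements of type $t$ form a nonempty semialgebraic subset of $M_d(L)$ of codimension exactly $\kappa(t)$.*

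*(c) The smooth families $\Omega\to M_d(L)$ with $\kappa\le k$ everywhere are open and dense in the Whitney topology. Every admissible type with $\kappa\le k$ occurs in all members of some nonempty open set of families.*

We have $K_U=\kappa(w,0)$ and $C_U=\min_{u+v=w}\kappa(u,v)$. So the case $L=A=\operatorname{End}_\Sigma(W)$, $d=1$ gives the codimension and genericity statements of [NR]. The new case is $L\ne A$. There too, $U$ occurs robustly as a generalized kernel if and only if $K_U\le k$, and as a center subspace if and only if $C_U\le k$.

The threshold has the right order in each variable.

**Proposition 2.** *For every $k$, there is a homogeneous network with $s=1$ for which Theorem 1(a) fails whenever $d<k$. For every $s\ge4$, there is one for which it fails with $k=1$ whenever $d<s-2$.*

I do not know whether the product $ks$ is necessary.

### 1.3 Nonlinear consequences

We use the formalism of [GST]. A network has $n$ cells and finitely many arrows, both divided into types. Cells of one type receive equally many arrows of each type. Every cell has phase space $\mathbb R^d$. An *admissible family* has the form
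$$\dot x_\gamma=F_\gamma(x,\lambda)=f_{[\gamma]}\big(x_\gamma,(x_{\operatorname{tail}(\epsilon)})_{\epsilon\to\gamma},\lambda\big),\qquad\lambda\in\Omega .$$
The smooth function $f_{[\gamma]}$ depends only on the type of the cell $\gamma$, and is symmetric in inputs of the same arrow type. We give these families the compact-open $C^\infty$ topology.

A state $x$ has a *pattern* $\pi$: the partition of the cells into *colors* according to equality of the $x_\gamma$. The pattern is *balanced* if cells of one color have the same type and receive equally many arrows of each type from each color.

For balanced $\pi$, put
$$L_\pi=\operatorname{span}\{\varepsilon_\alpha,\ \varepsilon_\alpha a_\theta\varepsilon_\beta\}\subset M_n(\mathbb R).$$
Here $\varepsilon_\alpha$ is the coordinate projection onto color $\alpha$, and $a_\theta$ is the adjacency matrix of arrow type $\theta$. At a state with pattern $\pi$, the Jacobian lies in $M_d(L_\pi)$. Its type is taken with respect to the algebra generated by $L_\pi$.

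**Theorem 3.** *Take any network with $n$ cells, and let $d\ge3(k+1)n$. For a residual set of admissible families, every equilibrium has a balanced pattern and satisfies $\kappa(D_xF)\le k$.*

*Conversely, let $\pi$ be balanced and let $t$ be admissible with $\kappa(t)\le k$. Then all members of some nonempty open set of families have an equilibrium with pattern $\pi$ and type $t$.*

The dynamical interpretation in [NR] assumes a smooth branch of fully symmetric equilibria. Theorem 3 assumes neither a branch nor full synchrony.

The next result concerns nonlinear terms. Let $\Sigma$ be a finite monoid generated by $\sigma_1,\dots,\sigma_g$. On $W=(\mathbb R^d)^\Sigma$ consider
$$\dot x_\tau=f(x_\tau,x_{\sigma_1\tau},\dots,x_{\sigma_g\tau},\lambda),\qquad\tau\in\Sigma. \tag{1}$$
This system commutes with the representation $(R_\rho x)_\tau=x_{\tau\rho}$. Its response function has $g+1$ state arguments, whereas that of a general equivariant system has $|\Sigma|$.

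Translate a fully synchronous equilibrium to $(x,\lambda)=(0,0)$, and let $E^c$ be its center subspace. By [NRS], for each finite $\ell\ge2$ there is a local center manifold with an equivariant $C^\ell$ parametrization $\iota(z,\lambda)$, $z\in E^c$. Here $\iota(0,0)=0$ and $D_z\iota(0,0)$ is the inclusion. The reduced vector field on $E^c$ is equivariant.

**Theorem 4.** *Let $d\ge8k^2|\Sigma|$. For a residual set of $f$ in (1), the following holds at every fully synchronous equilibrium.*

*Let $G(z,\lambda)$ be any equivariant $C^{\ell-1}$ vector field germ on $E^c$ with $G(0,0)=0$ and $D_zG(0,0)=0$. Then there is a $C^{\ell-1}$ germ $h$ such that adding $h(x_\tau,\lambda)$ to $f$ adds exactly $G$ to the reduced vector field. The equilibrium, its Jacobian and the center manifold are unchanged.*

Thus equivariance is the only constraint on the nonlinear terms of the reduced equations. For the completed network, realization of equivariant reduced vector fields is due to [NRS].

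### 1.4 A by-product

**Corollary 5.** *Let $s\ge2$, and let $a_1,\dots,a_g$ generate $M_s(\mathbb C)$. For every $d\ge3s$, the polynomial $\det(1+\sum B_i\otimes a_i)$ in the entries of the $d\times d$ matrices $B_i$ is irreducible. For suitable $a_i$, it is reducible for all $d\le s-2$.*

Irreducibility for large $d$ is due to Helton, Klep and Volčič, with a bound exponential in $s$ [HKV, Theorem 3.4 and Remark 3.5].

## 2. Factors

All sets in our dimension counts are semialgebraic over $\mathbb R$ or constructible over $\mathbb C$. We use the fiber dimension theorem freely. We also use that a semialgebraic set has the same dimension as its complex Zariski closure. In particular, the real points of a constructible set of complex codimension greater than $k$ have real codimension greater than $k$.

The following definitions apply over either field. Modules are finite-dimensional right modules unless stated otherwise. A homomorphism $p:A^d\to P$ is a row $(p_1,\dots,p_d)\in P^d$, and $pX=(\sum_ip_ix_{il})_l$ for $X=(x_{il})$.

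A **factor** of $X\in M_d(L)$ is a triple $(P,N,p)$ in which $p:A^d\to P$ is a surjective homomorphism, $N\in\operatorname{End}_A(P)$, and
$$pX=Np .$$
Let $Y_p$ be the linear span of $p_1,\dots,p_d$. Let $Y_pL$ be the span of all $yx$ with $y\in Y_p$ and $x\in L$. The factor is **spanning** if $Y_p=P$, and **full** if $Y_pL=P$. Spanning factors are full. If $L=A$, all factors are full.

The map $X\mapsto pX$ sends $M_d(L)$ onto $(Y_pL)^d$. This gives the following fact.

> **(F)** For fixed $N$ and $p$, the solutions $X\in M_d(L)$ of $pX=Np$ form an affine subspace of codimension $d\dim Y_pL$ if $NY_p\subset Y_pL$. Otherwise there are none.

**Lemma 6.** *Let $\mathcal O\subset\operatorname{End}_A(P)$ be conjugation invariant, of codimension $c$. The $X\in M_d(L)$ having a full factor $(P,N,p)$ with $N\in\mathcal O$ form a set of codimension at least $c$.*

*Proof.* The row $p$ has $d\dim P$ parameters, and (F) imposes $d\dim P$ conditions on $X$. So the set of triples $(X,N,p)$ has dimension at most $\dim M_d(L)+\dim\mathcal O$. The group $\operatorname{Aut}_A(P)$ acts on the fiber over $X$ by $(N,p)\mapsto(gNg^{-1},gp)$. This action is free because $p$ is onto. Subtracting $\dim\operatorname{Aut}_A(P)=\dim\operatorname{End}_A(P)$ gives the claim. ∎

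For real semisimple $A$ and a type $t=(u,v)$, put $P_t=\bigoplus S_i^{u_i+v_i}$. Let $\mathcal O_t$ be the set of elements of type $t$ in $\operatorname{End}_A(P_t)=\prod M_{u_i+v_i}(D_i)$. The next count is essentially that of [NR].

**Lemma 7.** *The set $\mathcal O_t$ has codimension $\kappa(t)$. Its elements whose kernel contains some $S_i^2$ form a set of larger codimension.*

*Proof.* There are finitely many Jordan shapes, each parametrized by its frequencies. A conjugacy class has codimension equal to the dimension of its centralizer. The centralizer splits over $i$, and over the nilpotent and invertible parts.

A nilpotent element of $M_u(D)$ has centralizer of real dimension at least $u\dim_{\mathbb R}D$. Equality holds exactly when there is a single Jordan block.

Now consider elements of $M_v(D)$ with nonzero imaginary spectrum. For $D=\mathbb R,\mathbb C,\mathbb H$ respectively, the centralizer has real dimension at least $v,2v,2v$, and there are at most $v/2,v,v$ frequency parameters. Both bounds are attained when the frequencies are distinct. Summing the differences proves the lemma. ∎

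## 3. Small factors are generically spanning

This section contains the main estimate. Here $A$ and $L$ are complex, $1\in L$, $L$ generates $A$, and simple $A$-modules have dimension at most $s$.

If a factor is not spanning, then $Y_pL$ is strictly larger than $Y_p$. By (F), each extra dimension imposes $d$ extra conditions on $X$. We must show that $Y_p$ cannot move in a family large enough to compensate. This requires first removing an exceptional set of matrices.

### 3.1 The exceptional set

Fix a basis $1,a_1,\dots,a_g$ of $L$. Identify $L$ with the span of $1,z_1,\dots,z_g$ in the free algebra $\mathcal F=\mathbb C\langle z_1,\dots,z_g\rangle$. An $\mathcal F$-module is then a vector space $T$ with a bilinear map $T\times L\to T$ in which $1$ acts as the identity. For a word $w$, let $\mu_w$ be the minimal polynomial of $w(a_1,\dots,a_g)\in A$.

Let $\mathcal T$ be the set of isomorphism classes of simple $\mathcal F$-modules $T$ such that:

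- $\dim T\le s$;
- for every word $w$ of length at most $2\dim T$, all eigenvalues of $w$ on $T$ are roots of $\mu_w$.

**Lemma 8.** *The set $\mathcal T$ is finite.*

*Proof.* We use two classical theorems; see [KR]. By the Amitsur–Levitzki theorem, $M_b(\mathbb C)$ satisfies a polynomial identity of degree $2b$. By Shirshov's theorem, a finitely generated algebra over a field that satisfies an identity of degree $n$ is finite-dimensional, provided all words of length at most $n$ in the generators are algebraic.

Fix $b\le s$, and let $I$ be the common annihilator of the $b$-dimensional members of $\mathcal T$. Then $\mathcal F/I$ embeds in a product of copies of $M_b(\mathbb C)$. In it, $\mu_w(w)^b=0$ for all words of length at most $2b$. So $\mathcal F/I$ is finite-dimensional and has finitely many simple modules. ∎

Let $\mathcal E\subset M_d(L)$ be the set of $X$ for which there exist $T\in\mathcal T$, $\lambda\in\mathbb C$, and a row $q\in(T^{k+2})^d$ such that
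$$qX=\lambda q\quad\text{and}\quad q_1,\dots,q_d\text{ span }T^{k+2}\text{ linearly}.$$

Fix $T$. The pair $(q,\lambda)$ has $d(k+2)\dim T+1$ parameters. Since $1\in L$ and $q$ spans, the equation imposes $d(k+2)\dim T$ independent conditions on $X$. The group $GL_{k+2}(\mathbb C)$ acts freely on the fiber over $X$. With Lemma 8, this gives
$$\operatorname{codim}\mathcal E\ge(k+2)^2-1>k. \tag{2}$$

### 3.2 The estimate

Put
$$\delta(m)=d-(m-1)-(k+1)(s-1).$$

**Proposition 9.** *Let $P$ be an $A$-module of dimension $m$, with $\delta(m)\ge0$. Let $N\in\operatorname{End}_A(P)$ have $\nu$ distinct eigenvalues. Let $S\subset P$ be a simple submodule on which $N$ acts as a scalar $\lambda$. Then the $X\in M_d(L)\setminus\mathcal E$ having a factor $(P,N,p)$ with*
$$Y_p\ne P=Y_p+S$$
*form a set of codimension at least $\delta(m)+\nu$.*

*Proof.* Consider such a pair $(X,p)$. Write
$$Y=Y_p,\qquad Y^+=YL,\qquad j=\dim Y^+/Y,\qquad Q=P/Y^+ .$$
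If $j=0$, then $Y$ is a submodule containing all the $p_i$, so $Y=P$. Hence $j\ge1$. Since $P=Y+S$, we have $\dim Q\le s-1$. By (F), $NY\subset Y^+$, and therefore
$$(N-\lambda)P=(N-\lambda)Y\subset Y^+. \tag{3}$$

Fix $j$ and $\dim Y$. Let $\mathcal Y$ be the constructible set of pairs $(Y,Y^+)$ that arise in this way. We claim that
$$\dim\mathcal Y\le j\big[(m-1)+(k+1)(s-1)\big]. \tag{4}$$

*Step 1: tangent vectors.* The set $\mathcal Y$ lies in the closed subvariety of a product of Grassmannians consisting of the pairs $(Y,Y')$ with $YL\subset Y'$ and $NY\subset Y'$. It suffices to bound the Zariski tangent space of this variety at each point of $\mathcal Y$.

Fix such a point, together with a pair $(X,p)$ producing it. A tangent vector is a pair of linear maps $\phi:Y\to P/Y$ and $\psi:Y^+\to Q$. For all $y\in Y$ and $x\in L$, it satisfies the following equations in $Q$:
$$\psi(yx)=\phi(y)x,\qquad\psi(Ny)=N\phi(y). \tag{5}$$

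Choose a linear retraction $r:Y^+\to Y$, and a linear section $\sigma:Q\to P/Y$ of the natural surjection. Make $Y$ and $Q$ into $\mathcal F$-modules by
$$y*x=r(yx),\qquad \xi*x=\sigma(\xi)x\bmod Y^+\qquad(y\in Y,\ \xi\in Q,\ x\in L).$$
Impose the conditions $\psi(\ker r)=0$ and $\phi(Y)\subset\sigma(Q)$. These are at most
$$j\dim Q+j\dim Y=j(m-j)$$
linear conditions.

Consider a tangent vector satisfying them. Then $\psi=\psi r$, and (5) with $x=1$ gives $\phi=\sigma\psi|_Y$. So the vector is determined by $\psi|_Y$. By (5) and (3),
$$\psi(y*x)=\psi(y)*x,\qquad\psi(r(Ny))=\lambda\psi(y).$$
Let $\bar Y$ be the quotient of $Y$ by the $\mathcal F$-submodule generated by all $r(Ny)-\lambda y$. We have shown that the tangent space has dimension at most
$$j(m-j)+\dim\operatorname{Hom}_{\mathcal F}(\bar Y,Q). \tag{6}$$

*Step 2: bounding the homomorphisms.* Let $T$ be a composition factor of the $\mathcal F$-module $Q$. Put $b=\dim T\le s$ and $h=\dim\operatorname{Hom}_{\mathcal F}(\bar Y,T)$. We show that
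$$h\le(k+1)jb. \tag{7}$$

Suppose not. Then $h>2jb$ and $h\ge k+2$. Since $T$ is simple with endomorphism ring $\mathbb C$, a basis of the Hom space gives a surjective $\mathcal F$-homomorphism $\theta:Y\to\bar Y\to T^h$.

Let $w$ be a word of length at most $2b$, and let $\mu$ be an eigenvalue of $w$ on $T$. On the $\mathcal F$-module $Y$, the operator $w-\mu$ has cokernel of dimension at least $h$. So its kernel also has dimension at least $h$.

Let $Y_w$ consist of the $y\in Y$ with $yw'\in Y$ for every prefix $w'$ of $w$, including $w$ itself. Here the products are computed in $P$. Each successive prefix requires a linear map with values in $Y^+/Y$ to vanish. Hence $Y_w$ has codimension at most $2bj<h$ in $Y$. On $Y_w$ we have $y*w=yw$.

It follows that some nonzero $y\in P$ satisfies $yw=\mu y$. Thus $\mu$ is a root of $\mu_w$. This proves that $T\in\mathcal T$.

The elements $q_i=\theta(p_i)$ span $T^h$, and
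$$\sum_iq_i*x_{il}=\theta r\Big(\sum_ip_ix_{il}\Big)=\theta r(Np_l)=\lambda q_l .$$
Projecting onto $k+2$ summands shows that $X\in\mathcal E$. This contradiction proves (7).

Summing (7) over a composition series of $Q$ gives
$$\dim\operatorname{Hom}_{\mathcal F}(\bar Y,Q)\le(k+1)j(s-1).$$
Together with (6), this proves (4).

*Step 3: counting.* Given $Y$, the row $p$ has $d\dim Y$ parameters. By (F), it imposes $d(\dim Y+j)$ conditions on $X$. So the set of pairs $(X,p)$ has dimension at most
$$\dim M_d(L)-dj+\dim\mathcal Y\le\dim M_d(L)-j\delta(m).$$
The torus $(\mathbb C^*)^\nu$ acts on $P$ by scalars on the generalized eigenspaces of $N$. It commutes with $A$ and $N$, and it preserves $S$. Hence it acts freely on the fiber over $X$. The codimension is therefore at least $j\delta(m)+\nu\ge\delta(m)+\nu$. There are only finitely many choices of $j$ and $\dim Y$. ∎

**Corollary 10.**

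*(i) Let $\mathcal B$ be the set of $X\in M_d(L)$ having a non-spanning factor with $P$ semisimple of length at most $2k+2$. If $d\ge3(k+1)s$, then $\operatorname{codim}\mathcal B>k$.*

*(ii) Let $P$ be any $A$-module with $\delta(\dim P)-\dim\operatorname{End}_A(P)>k$. Then the $X\in M_d(L)$ having a non-spanning factor $(P,N,p)$, for some $N$ and $p$, form a set of codimension greater than $k$.*

*Proof.* By (2), we may discard $\mathcal E$.

(i) Choose such a factor of minimal length. For each nonzero $N$-invariant submodule $S$, the factor $P/S$ is spanning, so $Y_p+S=P$.

There are finitely many possibilities for $P$, and each $\operatorname{End}_A(P)$ is a product of complex matrix algebras. After applying an automorphism of $P$, we may assume that $N$ is in Jordan form. These forms fall into finitely many families, each parametrized by its $\nu$ distinct eigenvalues. In each family, let $S$ be the simple summand given by the eigenvector of the first Jordan block.

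By Proposition 9, the union over a family has codimension at least
$$(\delta(\dim P)+\nu)-\nu\ge\delta\big((2k+2)s\big)\ge k+2 .$$

(ii) Fix $N$. Every eigenspace of $N$ contains a simple submodule. So there is a composition series $0=P_0\subset\dots\subset P_l=P$ of $N$-invariant submodules, with $N$ scalar on each successive quotient.

Given a non-spanning factor, take the largest $i$ with $Y_p+P_i\ne P$. Proposition 9 applies to $P/P_i$ with $S=P_{i+1}/P_i$. So for each fixed $N$ the codimension is at least $\delta(\dim P)$. Varying $N$ lowers it by at most $\dim\operatorname{End}_A(P)$. ∎

## 4. Proof of Theorem 1

The type of $X$ depends only on its image in $M_d(\bar A)$, and preimages under linear surjections preserve codimension. As in [NR], we may therefore assume that $A$ is semisimple when proving (a) and (b).

When $d\ge3(k+1)s$, let $\mathcal B\subset M_d(L_{\mathbb C})$ be the set from Corollary 10(i). A real factor is spanning if and only if its complexification is.

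**(a)** The integers $u_i$ and $u_i+v_i$ are semialgebraic, upper semicontinuous functions of $X$. The function $\kappa$ is a linear combination of them with positive coefficients. So $\{\kappa>c\}$ is closed and semialgebraic.

Suppose $\kappa(X)>c$. The spectral projection makes the center subspace of $X$ in $A^d$ a factor. Take a maximal chain of $X$-invariant submodules in it. Each successive quotient is one of the following:

- $S_i$ with the zero endomorphism;
- $S_i$ with nonzero imaginary spectrum, where $D_i\ne\mathbb R$;
- $S_i^2$ with nonzero imaginary spectrum, where $D_i=\mathbb R$.

Each of these contributes at least $1$ to $\kappa$ and has length at most $2$ after complexification. Keeping at most $c+1$ of the top quotients, we obtain a factor $(P_t,N,p)$ with $N\in\mathcal O_t$ and $\kappa(t)>c$. Its complexification has length at most $2k+2$.

This factor is full if $L=A$, and also if $X\notin\mathcal B$. Lemmas 6 and 7 and Corollary 10(i) now give codimension greater than $c$.

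**(b)** Put $c=\kappa(t)$ and $P=P_t$. By (a), the codimension is at least $c$. We prove the reverse inequality.

First let $L=A$. The module $P$ is a quotient of $A^d$ because $t$ is admissible. By (F), the triples $(X,N,p)$ with $p$ onto, $N\in\mathcal O_t$ and $pX=Np$ form an affine bundle of total dimension $\dim M_d(A)+\dim\mathcal O_t$.

Require in addition that $X|_{\ker p}$ be hyperbolic. This defines an open subset of each affine fiber. The subset is nonempty, since it contains $\mathrm{id}\oplus N$ for a splitting $A^d\cong\ker p\oplus P$. For these triples, $X$ has type $t$ and $\ker p$ is its hyperbolic subspace. So the fiber over $X$ is a single free $\operatorname{Aut}_A(P)$-orbit. The elements of type $t$ therefore have codimension exactly $c$ in $M_d(A)$.

Now let $d\ge3(k+1)s$. Let $\mathcal Z$ be the Zariski closure of $\mathcal O_t$ in $\operatorname{End}_{A_{\mathbb C}}(P_{\mathbb C})$. It is a cone. It is also conjugation invariant, because real automorphisms are Zariski dense among complex ones. Define
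$$\mathcal C=\{X\in M_d(A_{\mathbb C}):X\text{ has a factor }(P_{\mathbb C},N,p)\text{ with }N\in\mathcal Z\}.$$

The possible kernels of $p$ form a product of Grassmannians. The conditions on $(X,\ker p)$ are closed, and Grassmannians are complete. So $\mathcal C$ is a Zariski closed cone. It contains all real matrices of type $t$, so by the first case it has an irreducible component of codimension at most $c$. That component is a cone and contains $0$. By the affine dimension theorem,
$$\dim\big(\mathcal C\cap M_d(L_{\mathbb C})\big)\ge\dim M_d(L_{\mathbb C})-c .$$

Let $I$ be the set of complex triples $(X,N,p)$ with $X\in M_d(L_{\mathbb C})$, $N\in\mathcal Z$, $p$ spanning and $pX=Np$. Its projection to $M_d(L_{\mathbb C})$ contains $(\mathcal C\cap M_d(L_{\mathbb C}))\setminus\mathcal B$. Since $\operatorname{codim}\mathcal B>c$, this projection has codimension at most $c$.

The real triples with $N\in\mathcal O_t$ are Zariski dense in $I$. To see this, consider a chart on which a prescribed subset of the $p_i$ is a basis of $P_{\mathbb C}$. There the equation $pX=Np$ can be solved uniquely for the coefficients of $1$ in the corresponding rows of $X$. This identifies that part of $I$, over $\mathbb R$, with the product of $\mathcal Z$, the chart and an affine space.

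Consequently, the real $X\in M_d(L)$ having a factor $(P,N,p)$ with $N\in\mathcal O_t$ form a set of codimension at most $c$. Each such $X$ has type at least $t$ componentwise. If its type is not $t$, then $\kappa(X)>c$, and by (a) these exceptions have codimension greater than $c$. This proves (b).

**(c)** Avoiding the closed set $\{\kappa>k\}$ is an open condition in the Whitney topology. That set is a finite union of manifolds of codimension greater than $k$, so avoidance is dense by Thom's transversality theorem.

By (b), the elements of type $t$ contain a submanifold of codimension $\kappa(t)\le k$. Choose a family meeting it transversally at some point. All nearby families also meet it. ∎

## 5. Proof of Proposition 2

**Growth in $k$.** Take cells $0,\dots,k$ and one arrow type. Cell $i$ receives $i$ arrows from cell $0$ and $k-i$ arrows from itself. The adjacency matrix is triangular with eigenvalues $0,\dots,k$. So $A\cong\mathbb R^{k+1}$ and $s=1$.

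The pairs $(B_0,B_1)$ with a common null vector have codimension $d+1$. For such pairs all $k+1$ matrices $B_0+iB_1$ are singular, so $\kappa\ge k+1$. Thus (a) fails when $d<k$.

**Growth in $s$.** Take cells $*,0,1,\dots,s-1$. For each $i\in\{1,\dots,s-1\}$ introduce two arrow types. Every cell receives one arrow of each type. In the first type, cell $0$ receives from cell $i$. In the second, cell $i$ receives from cell $0$. All other arrows come from $*$.

On the invariant hyperplane $x_*=0$, the adjacency matrices are the matrix units $E_{0i}$ and $E_{i0}$. These generate $M_s(\mathbb R)$, so the largest simple module has dimension $s$. On this hyperplane the Jacobian is
$$B_0\otimes1+\sum_iC_i\otimes E_{0i}+\sum_iC_i'\otimes E_{i0}. \tag{8}$$

Suppose $B_0\zeta=0$ with $\zeta\neq0$. The vector with $x_0=0$ and $x_i=\mu_i\zeta$ lies in the kernel whenever $\sum\mu_iC_i\zeta=0$. These are $d$ equations in $s-1$ unknowns. So $\kappa\ge s-1-d$ on the hypersurface $\det B_0=0$. Thus (a) fails with $c=1$ when $d<s-2$. ∎

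## 6. Proof of Theorem 3

Let $\Delta_\pi$ be the space of states that are constant on the colors of $\pi$. Let $\Delta_\pi^\circ$ be its open subset of states with pattern exactly $\pi$. Refine $\pi$ to $\pi^+$ by also separating cells that differ in type, or in the number of inputs of some arrow type and color. Then $\pi$ is balanced exactly when $\pi^+=\pi$.

Let $x\in\Delta_\pi^\circ$. Two cells of the same type have argument lists related by an allowed permutation exactly when they lie in one class of $\pi^+$. By Hermite interpolation and averaging, we can prescribe the 2-jets of the response functions independently at these finitely many orbits. The only constraint is invariance under the stabilizers. Polynomials of a degree independent of $x$ suffice.

For first derivatives, this invariance says that the derivative with respect to an input depends only on its arrow type and color. Hence there is a finite-dimensional space $\mathcal P$ of polynomial admissible vector fields such that, for all $\pi$ and $x\in\Delta^\circ_\pi$:

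- the map $F\mapsto F(x)$ sends $\mathcal P$ onto $\Delta_{\pi^+}$;
- if $\pi$ is balanced, $F\mapsto(F(x),DF(x))$ sends $\mathcal P$ onto $\Delta_\pi\times M_d(L_\pi)$.

For every admissible vector field, these evaluations take values in the same spaces.

**Lemma 11.** *Let $d>k$. For each balanced $\pi$, let $\mathcal K_\pi\subset M_d(L_\pi)$ be closed and semialgebraic, of codimension greater than $k$. For a residual set of families, every equilibrium has a balanced pattern $\pi$ and satisfies $D_xF\notin\mathcal K_\pi$.*

The balancedness assertion is a parametrized form of the fact that rigid equilibrium patterns are balanced [GST].

*Proof.* Fix $F$ and $\pi$. On $\mathcal P\times\Delta_\pi^\circ\times\Omega$, evaluate $F+F'$ for $F'\in\mathcal P$, together with its Jacobian if $\pi$ is balanced. This map is a submersion.

In the unbalanced case, take the preimage of $0\in\Delta_{\pi^+}$, noting that $\dim\Delta_{\pi^+}\ge\dim\Delta_\pi+d$. In the balanced case, take the preimage of $\{0\}\times\mathcal K_\pi$. In both cases we get a finite union of manifolds of dimension less than $\dim\mathcal P$. So for almost every $F'$, the family $F+F'$ avoids the forbidden set.

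Avoidance is an open condition on each compact subset of $\Delta_\pi^\circ\times\Omega$. Countably many such subsets cover this space, and there are finitely many $\pi$. ∎

Every $L_\pi$ has $s\le n$. So Theorem 1(a) and Lemma 11, with $\mathcal K_\pi=\{\kappa>k\}$, prove the first half of Theorem 3.

For the converse, fix $\pi$ and $t$, and put $c=\kappa(t)$. The elements of $L_\pi$ preserve the subspace of $\mathbb R^n$ of vectors constant on colors. On it they span the diagonal matrices and the matrix units for the arrows of the quotient graph.

Hence $X|_{\Delta_\pi}$ is block triangular, with one diagonal block $X_\Gamma$ for each strongly connected component $\Gamma$ of the quotient graph. The algebra acts on $\mathbb R^\Gamma$ as the full real matrix algebra. So $X_\Gamma$ is one of the components of the image of $X$ in $M_d(\bar A)$, with $D_i=\mathbb R$.

By Theorem 1(b), Lemmas 6 and 7, and Corollary 10(i), there is a submanifold $M\subset M_d(L_\pi)$ of codimension $c$ whose elements have the following properties:

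- they have type $t$;
- every $X_\Gamma$ has corank at most one;
- all their factors with $P$ simple are spanning.

Fix $X\in M$. For each singular $X_\Gamma$, let $(\eta_\alpha)_{\alpha\in\Gamma}$ and $(\zeta_\alpha)_{\alpha\in\Gamma}$ be nonzero left and right null vectors, with $\eta_\alpha,\zeta_\alpha\in\mathbb R^d$. The determinant of the $\Gamma$-block vanishes on $M$. So the functional
$$\omega_\Gamma(X')=\eta^TX'_\Gamma\zeta$$
vanishes on $T_XM$.

The vector $\eta$ defines a factor with simple module $(\mathbb R^\Gamma)^*$. This factor is spanning, so every $\eta_\alpha$ is nonzero. We can therefore choose symmetric bilinear maps $H_\alpha:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ such that
$$\sum_{\alpha\in\Gamma}\eta_\alpha^TH_\alpha(\zeta_\alpha,\zeta_\alpha)\ne0\quad\text{whenever }X_\Gamma\text{ is singular}. \tag{9}$$

Fix $x^0\in\Delta_\pi^\circ$. Choose an admissible $F$ with $F(x^0)=0$ and $DF(x^0)=X$. Choose it so that, for cells of color $\alpha$, the only second derivative of the response function is $H_\alpha$, in the cell's own state.

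Differentiating $x\mapsto(F(x),DF(x))$ along $\Delta_\pi$ at $x^0$ gives the map
$$\Delta_\pi\to\Delta_\pi\oplus\big(M_d(L_\pi)/T_XM\big),\qquad\xi\mapsto\Big(X\xi,\ \sum_\alpha H_\alpha(\xi_\alpha,\cdot)\otimes\varepsilon_\alpha\Big).$$
This map is injective. Indeed, suppose $X\xi=0$ and $\xi\ne0$. Take a most upstream $\Gamma$ with $\xi_\Gamma\ne0$. Then $X_\Gamma\xi_\Gamma=0$, so $\xi_\Gamma$ is a nonzero multiple of $\zeta$. By (9), $\omega_\Gamma$ does not vanish on the second component.

The cokernel thus has dimension $c\le k$. Fix $\lambda^0\in\Omega$. By adding $\sum_a(\lambda_a-\lambda^0_a)F^a$ with suitable $F^a\in\mathcal P$, we make $(x,\lambda)\mapsto(F,D_xF)$ transverse to $\{0\}\times M$ at $(x^0,\lambda^0)$. This intersection persists for all nearby admissible families. ∎

## 7. Proof of Theorem 4

We first show that, generically, the single cell $1\in\Sigma$ observes the whole center subspace: the map $x\mapsto x_1$ is injective on $E^c$.

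Put $A=\mathbb R\Sigma$ and $L=\operatorname{span}(1,\sigma_1,\dots,\sigma_g)$. The dual space $W^*$ is a right $A$-module via $\xi\cdot\rho=\xi\circ R_\rho$. It is free, with basis the $d$ coordinates of $x_1$. A Jacobian at a synchronous state has the form
$$(Jx)_\tau=B_0x_\tau+\sum B_ix_{\sigma_i\tau}.$$
Its dual map is $X=B_0^T\otimes1+\sum B_i^T\otimes\sigma_i$. This identifies the space of Jacobians with $M_d(L)$.

Restriction $p:W^*\to P=(E^c)^*$ is a factor of $X$. It is spanning exactly when $x\mapsto x_1$ is injective on $E^c$.

If $\kappa(X)\le k$, then $P\cong\bigoplus(e_iA)^{u_i+v_i}$ with $\sum(u_i+v_i)\le2k$. There are finitely many such modules. They satisfy
$$\dim P\le2k|\Sigma|,\qquad\dim\operatorname{End}_A(P)\le4k^2|\Sigma| .$$
Since $s\le|\Sigma|$ and $d\ge8k^2|\Sigma|$, we have $d\ge3(k+1)s$, and
$$\delta(\dim P)-\dim\operatorname{End}_A(P)\ge(4k^2-3k-1)|\Sigma|+k+2>k .$$
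Apply Theorem 1(a), and Corollary 10(ii) to each $P_{\mathbb C}$. Injectivity fails only on a semialgebraic set of codimension greater than $k$. By Lemma 11, applied to the closure of this set, injectivity holds at all fully synchronous equilibria for a residual set of $f$.

At such an equilibrium, $(z,\lambda)\mapsto(\iota(z,\lambda)_1,\lambda)$ is an immersion. So there is a $C^\ell$ germ $\chi$ with $\chi(\iota(z,\lambda)_1,\lambda)=z$. Define
$$H(z,\lambda)=D_z\iota(z,\lambda)\,G(z,\lambda),\qquad h(y,\lambda)=H(\chi(y,\lambda),\lambda)_1 .$$
The map $H$ is equivariant because $\iota$ and $G$ are. For each $\tau\in\Sigma$ and small $(z,\lambda)$,
$$h(\iota(z,\lambda)_\tau,\lambda)=h(\iota(R_\tau z,\lambda)_1,\lambda)=H(R_\tau z,\lambda)_1=H(z,\lambda)_\tau .$$

So on the center manifold, the added vector field equals $D_z\iota\cdot G$. It is tangent to that manifold and adds $G$ to the reduced vector field. Finally, $G(0,0)=0$ and $D_zG(0,0)=0$ imply $h(0,0)=0$ and $D_yh(0,0)=0$. ∎

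## 8. Proof of Corollary 5

Apply Section 3 with $k=1$, $A=M_s(\mathbb C)$ and $L=\operatorname{span}(1,a_1,\dots,a_g)$. Let $S$ be the simple module of row vectors. The nonzero left null vectors $p\in S^d$ of $X\in M_d(L)$ are exactly its factors $(S,0,p)$. We have $\delta(s)\ge3$. By Proposition 9 and (2), all these factors are spanning for $X$ outside a set of codimension at least two.

The pairs $(X,p)$ with $p$ spanning and $pX=0$ form a vector bundle over an irreducible base. Its total dimension is $\dim M_d(L)$. Its image is dense in the hypersurface $\{\det X=0\}$, which is therefore irreducible. The generic fiber has dimension one, so a generic singular $X$ has corank one.

At such an $X$, let $\zeta=(\zeta_l)\in(\mathbb C^s)^d$ be a nonzero right null vector. The derivative of $\det$ in the direction $B\otimes1$ is a nonzero multiple of $\sum B_{il}\,p_i\zeta_l$. It is nonzero for some $B$, because the $p_i$ span $S$. Hence $\det$ is an irreducible polynomial on $M_d(L)$.

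Pulling back along a linear surjection preserves irreducibility. So
$$\det\Big(B_0\otimes1+\sum B_i\otimes a_i\Big)=\det(B_0)^s\,\varphi(B_0^{-1}B_1,\dots,B_0^{-1}B_g)$$
is irreducible, where $\varphi$ is the polynomial in the corollary. As $s\ge2$, $\varphi$ is not constant.

Suppose $\varphi=\varphi_1\varphi_2$. After inverting $\det B_0$, one of the factors $\varphi_i(B_0^{-1}B_1,\dots,B_0^{-1}B_g)$ must be a unit, that is, a constant times a power of $\det B_0$. Setting $B_0=1$ shows that this $\varphi_i$ is constant.

For the last assertion, take the generators $1,E_{0i},E_{i0}$. The kernel computation for (8) shows that $\det(1+B_0)$ divides $\varphi$ when $d\le s-2$. It is a proper divisor, since $\varphi=\det(1+B_0)^s$ when all $C_i$ and $C_i'$ vanish. ∎
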